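\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bc}{\mathbb C}
\newcommand{\bbf}{\mathbb F}
\newcommand{\G}{\Gamma}
\newcommand{\cg}{\mathcal G}
\newcommand{\co}{\mathcal O}
\newcommand{\cl}{\mathcal L}
\newcommand{\cv}{\mathcal V}
\newcommand{\cn}{\mathcal N}
\newcommand{\cp}{\mathcal P}
\newcommand{\ct}{\mathcal T}
\newcommand{\eps}{\epsilon}
\newcommand{\BV}{\mathbf BV}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A closed formula for Morse field theory}
\author{Claude}
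\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we calculate the Morse field theory of a manifold on the whole
moduli space of graphs. Cohen and Norbury used gradient flows to attach
operations to the homology of the finite automorphism group of a graph, and
proved invariance and gluing. Work of Barkan--Steinebrunner and Bianchi gives
a field theory on the full moduli space, by means of a universal property. We
prove that the second theory extends the first. For every smooth manifold
bundle and every coefficient ring, both are given by the Euler class of
$H^1(\G)\otimes TM$, placed between two diagonal maps. We then list exactly
which operations occur, and show that at a prime the theory carries the same
information as the cohomology ring with its fundamental class and Steenrod
operations. For bundles of topological manifolds we prove the formula
rationally, and also modulo $2$ for based graphs. In particular, the rational
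characteristic classes that the field theory attaches to the positive degree
homology of $\Out(F_b)$ vanish on all such bundles.
\end{abstract}

\tableofcontents

\section*{Introduction}

In this paper we determine the operations that families of graphs induce on
the cohomology of a closed oriented $n$-manifold $M$. Let $\G$ be a connected
graph with first Betti number $b$, with $p$ incoming and $q$ outgoing leaves.
Building on work of Betz and Cohen \cite{BC}, and in parallel with Fukaya
\cite{Fuk}, Cohen and Norbury \cite{CN} studied maps $\G\to M$ that follow a
gradient flow along each edge. From the virtual fundamental class of the space
of such maps they obtained operations
$$
q_\G: H_*^{\Aut(\G)}(M^p)\to H_{*+n\chi(\G)-np}^{\Aut(\G)}(M^q).
$$
Their main theorem says that these operations are invariant under collapsing
trees, and that gluing graphs corresponds to composing operations.

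The group $\Aut(\G)$ is finite, and it accounts for only one cell of the moduli
space of graphs. The full moduli space classifies the self homotopy
equivalences of $\G$. It is $B\Out(F_b)$ if there are no leaves and $b\ge2$,
and $B\Aut(F_b)$ if there is one leaf. Fromm \cite{Fro} constructed flow
operations over moduli spaces of ribbon graphs. The strongest existence theorem
known to us is homotopy theoretic. Barkan and Steinebrunner \cite{BS} show that
an $E_\infty$-Frobenius algebra, such as the cochains of $M$, determines a field
theory on the full moduli spaces of graphs. Bianchi \cite{Bia} extends this
\emph{graph field theory} to string topology; see also \cite{BZ}. Since the
theory is produced by a universal property, its value on a given homology class
of the moduli space is not visible from the construction.

Our main result, Theorem \ref{main}, gives that value. For any family of
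graphs, the operation of the graph field theory is, in cohomology,
\begin{equation}\label{formula}
z\longmapsto(\Delta_P)_!\Big(e\big(H^1(\G;\br)\otimes TM\big)\cup\Delta_Q^*z\Big),
\end{equation}
where $\Delta_P:M\to M^p$ and $\Delta_Q:M\to M^q$ are the diagonals and $e$ is
the Euler class. The formula holds over every commutative ring, when the leaves
are permuted, and when $M$ varies in a smooth bundle. The flow operations are
given by the same formula (Theorem \ref{flows}). Thus the field theory of
\cite{CN} is the restriction of the graph field theory to finite groups.

Formula (\ref{formula}) has a familiar analogue. Degree zero Gromov--Witten
invariants are computed by the Euler class of $H^1(C,\mathcal O_C)\otimes TX$
\cite{KM}. The Stiefel--Whitney example of \cite[\S5.3]{CN} is a case of
(\ref{formula}) with $b=1$. For flows the proof is short, because one can turn
off the vector fields. The work lies in the graph field theory, where there are
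no moduli spaces of maps to deform and the tangent bundle is not part of the
data.

The formula answers the natural questions about these operations. Modulo a prime
$\ell$, each operation with labeled leaves already comes from a wedge of theta
graphs and loops with an action of $(\bz/\ell)^m$, and we list all that occur
(Theorem \ref{occur}). Two smooth manifolds have the same operations if and only
if they have the same cohomology ring, fundamental class and Steenrod operations
(Theorem \ref{complete}). Rationally, every homology class of positive degree
acts by zero.

The graph field theory does not use a smooth structure, so one wants the answer
for topological manifolds as well. Here $H^1(\G)\otimes TM$ no longer makes
sense as a vector bundle. We prove nevertheless that the resulting expressions in
characteristic classes remain correct over $\bq$, and over $\bbf_2$ for graphs
with a basepoint, as in \cite{CN} (Theorem \ref{top}). This has an application to
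manifold bundles. For any oriented fibration over $S$ whose fiber satisfies
Poincar\'e duality in dimension $n$, graphs without leaves give characteristic
classes
$$
H_k(\Out(F_b);{\det}^n)\to H^{n(b-1)-k}(S).
$$
Classes of this kind were found in the cohomology of homotopy automorphism spaces
by Berglund and Madsen \cite{BM}, and defined in general by Berglund and by
Barkan--Steinebrunner; see \cite[\S1.2--1.3]{Bia}. Naef and Stoll \cite{NS}
prove a vanishing theorem for Berglund's classes of loop order one, on bundles of
simply connected topological manifolds. We show that the rational classes of the
field theory with $k>0$ vanish in every loop order, on every bundle of closed
oriented topological manifolds (Corollary \ref{vanish}). We do not compare them
with Berglund's classes; agreement in even degrees is reported in \cite{Bia}.

The method is to apply the universal property, not to the cochains of $M$, but to
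the constant sheaf on $M$. This is a Frobenius algebra in the category of
cohomological correspondences, whose dualizable objects were identified by Lu and
Zheng \cite{LZ}. Three one-parameter deformations then do the work. A mapping
cylinder relates the sheaf to its cochains. An open subset of $M\times[0,1]$ shows
that the operations are local. A family of quotient stacks, in the spirit of the
deformation to the normal cone, evaluates them on a vector space. Local Frobenius
structures on cochains were studied earlier, by other methods, by Johnson-Freyd
\cite{JF} and by Naef and Willwacher \cite{NW}.

Some cases remain open. For topological manifolds we prove, over any ring, that the
operations are determined by a characteristic class of the tangent microbundle. We
do not evaluate this class at odd primes, or modulo $2$ for unbased families. We say
nothing about the operations on loop spaces.

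The paper is organized as follows. In sections 1 and 2 we define the operations
(\ref{formula}), prove invariance and gluing, and compare them with graph flows. In
section 3 we calculate them over prime fields. These sections use only classical
topology. In section 4 we recall the universal property, which we quote from
\cite{BZ} since \cite{BS} is forthcoming, and state the main theorem. It is proved in
section 5, apart from the calculation for vector bundles, which is left to the
appendix. Section 6 treats topological manifolds.

\section{Families of graphs and their operations}

In this section we set up notation and take (\ref{formula}) as a definition.
Coefficients lie in a commutative ring $R$. When $R=\bbf_2$ all orientation
hypotheses may be dropped.

\begin{definition}
A \emph{family of graphs} over a CW complex $B$ is a fibration $\cg\to B$ whose
fibers are homotopy equivalent to a connected finite graph $\G$, together with finite
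covering spaces $P,Q$ of $B$ and maps $P\to\cg\leftarrow Q$ over $B$. We call $P$ and
$Q$ the incoming and outgoing leaves, and denote their degrees by $p$ and $q$. The
family is \emph{closed} if $p=q=0$, and \emph{based} if $\cg\to B$ has a section.
\end{definition}

We write $b=b_1(\G)$ and $\chi=1-b$. Let $H\to B$ be the flat vector bundle with fiber
$H^1(\G;\br)$. An action of a group $G$ on a graph with leaves gives a family over
$BG$, by the Borel construction. The universal families lie over the moduli spaces of
the introduction.

A \emph{manifold bundle} will be an oriented fiber bundle $\pi:E\to S$ whose fibers are
closed topological manifolds of dimension $n\ge1$, and whose base is a compact ENR, for
example a finite polyhedron. If the bundle is smooth, $T$ denotes its vertical tangent
bundle. Let $A=\pi_*R$ be the local system of cochain complexes of the fibers.

Let $E^P\to S\times B$ be the bundle with fiber $\mathrm{Map}(P_\beta,E_s)$ over
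$(s,\beta)$. Its fiberwise cochains are $A^{\otimes P}$. The diagonal
$\Delta_P:E\times B\to E^P$ induces $\Delta_P^*:A^{\otimes P}\to A$. Its Poincar\'e dual
is the umkehr map
$$
(\Delta_P)_!:A\to A^{\otimes P}\otimes(\det\br^P)^n[n(p-1)].
$$
Here $\det$ denotes the orientation local system of a vector bundle. For $p=0$ these
maps are the unit and integration along the fiber. Euler classes take values in
orientation systems, and we treat these as graded lines, so that signs follow the Koszul
rule. Put $\co=(\det H\otimes\det\br^P)^n$.

\begin{definition}\label{defq}
For a smooth manifold bundle, the operation of the family $\cg$ is
$$
q_\cg=(\Delta_P)_!\circ\big(e(H\otimes T)\cup-\big)\circ\Delta_Q^*\ :\
A^{\otimes Q}\longrightarrow A^{\otimes P}\otimes\co[n(p-\chi)].
$$
It is a morphism in the derived category of local systems on $S\times B$.
\end{definition}

In particular $q_\cg$ induces $H^*(E^Q)\to H^{*+n(p-\chi)}(E^P;\co)$. If $E=M$, $B=BG$ and
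$R$ is a field, this is the transpose of a map
$H^G_*(M^p;\co)\to H^G_{*+n\chi-np}(M^q)$. The system $\co$, which is suppressed in
\cite{CN}, is trivial if $n$ is even or $R=\bbf_2$.

\section{Field theoretic properties and graph flows}

In this section we extend the invariance and gluing theorems of \cite{CN} to all families,
and check that we have recovered the flow operations.

\begin{theorem}\label{glue}
The operation $q_\cg$ is natural in $S$ and $B$, and is invariant under fiber homotopy
equivalences of $\cg$ relative to the leaves. If $Q\neq\emptyset$ is the outgoing boundary
of $\cg_1$ and the incoming boundary of $\cg_2$, and $\cg$ is their homotopy pushout along
$Q$, then $q_\cg=q_{\cg_1}\circ q_{\cg_2}$.
\end{theorem}

\begin{proof}
The first statement holds because $q_\cg$ depends only on $H$, $P$ and $Q$. The embedding
$\Delta_Q$ has normal bundle $(\br^Q/\br)\otimes T$, so $\Delta_Q^*(\Delta_Q)_!$ is
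multiplication by the Euler class of that bundle. The Mayer--Vietoris sequence reads
$$
0\to\br^Q/\br\to H\to H_1\oplus H_2\to0,
$$
where $H_i$ is the bundle of $\cg_i$. It identifies the orientation systems, and gives
$$
e(H\otimes T)=e(H_1\otimes T)\,e((\br^Q/\br)\otimes T)\,e(H_2\otimes T).\qedhere
$$
\end{proof}

Now let $\G$ be an oriented graph as in \cite{CN}, with vertex set $\mathsf V$ and edge set
$\mathsf E$, and let $G\to\Aut(\G)$ be a homomorphism. A structure on $\G$ assigns a length
$l_a$ and a function $f_a$ on $M$ to each edge $a$. The flow operation $q^G_\G$ may be
computed on any equivariant family of structures parametrized by $EG$. Let $\phi_a^t$ be the
flow of $-\nabla f_a$ for time $tl_a$. Over $B=BG$ we have maps of bundles
$$
\Phi_t:M^{\mathsf V}\to M^{\mathsf E}\times M^{\mathsf E},\qquad
x\mapsto\big(\phi_a^t(x_{\mathrm{source}(a)}),\,x_{\mathrm{target}(a)}\big)_{a\in\mathsf E}.
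$$
The moduli space of graph flows is the inverse image of the diagonal under $\Phi_1$. Its
virtual class is defined by the pullback of the Thom class $U$ of the diagonal. Thus the
transpose of $q_\G^G$ is
\begin{equation}\label{flowop}
z\mapsto(ev_P)_!\big(\Phi_1^*U\cup ev_Q^*z\big),
\end{equation}
where $ev_P$ and $ev_Q$ are the projections from $M^{\mathsf V}$. (In \cite{CN} the equations
along a maximal tree are solved first. They are transverse, so this gives the same class. We
impose all the equations at once in order to keep the symmetry.)

\begin{theorem}\label{flows}
The flow operation $q^G_\G$ is the transpose of $q_\cg$, where $\cg=EG\times_G\G$.
\end{theorem}

\begin{proof}
We have $\Phi_1^*U=\Phi_0^*U$ in $H^*(M^{\mathsf V})$. As $\G$ is connected, the inverse image
of the diagonal under $\Phi_0$ is the small diagonal $M\subset M^{\mathsf V}$. Along it, the
derivative of $\Phi_0$ normal to the diagonal is the cellular coboundary
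$$
C^0(\G)\otimes TM\to C^1(\G)\otimes TM.
$$
The kernel is $TM$ and the cokernel is $H\otimes TM$. So the intersection is clean, and the
excess intersection formula \cite[Proposition 3.3]{Qui} gives
$\Phi_0^*U=(\Delta_{\mathsf V})_!\,e(H\otimes TM)$. Substitute this in (\ref{flowop}) and use
the projection formula, together with $ev_P\Delta_{\mathsf V}=\Delta_P$ and
$ev_Q\Delta_{\mathsf V}=\Delta_Q$.
\end{proof}

\section{Calculations over prime fields}

In this section $R$ is $\bq$ or $\bbf_\ell$, and manifolds are smooth.

\subsection{The Euler class}

\begin{lemma}\label{classes}
Let $b\geq1$. Over $\bq$, the Euler class of $H$ and the Chern classes $c_i(H\otimes\bc)$,
$i>0$, vanish. Over $\bbf_\ell$, we have $c_i(H\otimes\bc)=0$ unless $\ell-1$ divides $i$, and
$e(H)=0$ unless $\ell-1$ divides $b$.
\end{lemma}

\begin{proof}
The bundle $H$ is pulled back from $BGL_b(\bz)$. The statements on Chern classes are
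Chern--Weil theory and Grothendieck's theorem on representations of discrete groups defined over
$\bq$ \cite{Gro}.

For the Euler class we recall Sullivan's argument \cite{Sul}, which allows twisted coefficients.
Let $\mathbb T\to B$ be the bundle of tori $H^1(\G;\br/\bz)$, and let $k\ge2$ be invertible in $R$.
Multiplication by $k$ is an isomorphism on the cohomology of $\mathbb T$, with any system of
$R$-modules pulled back from $B$. Let $B'\to B$ be the covering formed by the nonzero $k$-torsion
points. The inclusion and the zero map $B'\to\mathbb T$ agree after multiplication by $k$, so they
agree in cohomology. They pull the class dual to the zero section back to $0$ and to $e(H)$
respectively. The transfer gives $(k^b-1)e(H)=0$. Take $k=2$ over $\bq$, and take $k$ to be a
primitive root over $\bbf_\ell$.
\end{proof}

For a complex line bundle $L$ with Euler class $x$ we have
$e(H\otimes L)=\sum_ic_i(H\otimes\bc)x^{b-i}$. When $2$ is invertible, the splitting principle lets
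us write $T$ as a sum of $k=\lfloor n/2\rfloor$ such bundles, with Euler classes $x_1,\dots,x_k$,
plus a trivial real line if $n$ is odd. Over $\bq$ the lemma therefore gives
\begin{equation}\label{rational}
e(H\otimes T)=e(T)^b,
\end{equation}
where both sides are zero if $n$ is odd and $b\geq1$.

Over $\bbf_\ell$, write $b=m(\ell-1)+r$ with $0\le r<\ell-1$. For odd $\ell$ put
$\gamma_j=c_{j(\ell-1)}(H\otimes\bc)$ and $f(u)=u^m+\gamma_1u^{m-1}+\dots+\gamma_m$. The lemma gives
\begin{equation}\label{modl}
e(H\otimes T)=\kappa\; e(T)^r\prod_{i=1}^kf(x_i^{\ell-1}),
\end{equation}
where $\kappa=e(H)$ if $n$ is odd and $\kappa=1$ if $n$ is even. Both sides are zero if $n$ is odd
and $r\ne0$. The product is a polynomial in the $\gamma_j$ and the elementary symmetric functions
$w_j$ of the $x_i^{\ell-1}$. These are the classes defined by $\mathcal P^jU=w_jU$ on the Thom class
of $T$. For $\ell=2$, formula (\ref{modl}) holds with $\kappa=1$, $k=n$, $\gamma_j=w_j(H)$, and with
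$x_i$ the Stiefel--Whitney roots of $T$. The $w_j$ are then the Stiefel--Whitney classes.

\subsection{The operations that occur}

Suppose that $E=M$ and that the leaves are labeled, so that $P$ and $Q$ are trivial coverings. A
class $\alpha\in H_*(B;\co)$ gives an operation $q^\alpha:H^*(M)^{\otimes q}\to H^*(M)^{\otimes p}$.
Up to the Koszul sign, it is (\ref{formula}) with the Euler class replaced by the slant product
$$
e_\alpha=e(H\otimes TM)/\alpha\in H^*(M).
$$
If there is at least one leaf, $q^\alpha$ determines $e_\alpha$, by Poincar\'e duality. Over $\bq$,
(\ref{rational}) shows that $q^\alpha=0$ whenever $\alpha$ has positive degree.

Over $\bbf_\ell$, let $\G_\ell$ be the wedge of $r$ loops and $m$ theta graphs, each theta graph
consisting of $\ell$ parallel edges. Attach the leaves at the wedge point. The group
$G=(\bz/\ell)^m$ acts by rotating the edges of the theta graphs.

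\begin{theorem}\label{occur}
Fix $n$ and $b\ge1$. For every family with labeled leaves and every $\alpha\in H_*(B;\co)$, there is
$\alpha'\in H_*(BG;\bbf_\ell)$ such that $q^\alpha$ equals the flow operation $q^{\alpha'}$ of
$\G_\ell$, for all $n$-manifolds $M$. The classes $e_\alpha$ that occur are exactly the linear
combinations of the monomials
$$
e(TM)^r\,w_{j_1}\cdots w_{j_m},\qquad j_1,\dots,j_m\ge0.
$$
\end{theorem}

\begin{proof}
If $n$ is odd and $r\neq0$, everything vanishes. Otherwise, by (\ref{modl}), $e_\alpha$ depends only
on the values of $\alpha$ on the classes $\kappa\gamma^\mu$, where $\gamma^\mu$ runs over the monomials
in $\gamma_1,\dots,\gamma_m$.

For $\G_\ell$, the bundle $H$ is the sum of $\br^r$ and the reduced regular representations of the $m$
factors of $G$. Let $y_1,\dots,y_m$ be the polynomial generators of $H^*(BG)$. Then
$f(u)=\prod_a(u-y_a^{\ell-1})$, and $\kappa$ is a nonzero monomial in the $y_a$. So the classes
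$\kappa\gamma^\mu$ are linearly independent on $BG$, and we can choose $\alpha'$ to have the same values
on them as $\alpha$. Finally, on $BG$,
$$
\prod_{i}f(x_i^{\ell-1})=\prod_{a=1}^m\ \sum_{j=0}^k\pm\, w_j\,y_a^{(\ell-1)(k-j)},
$$
and the coefficients of the monomials in the $y_a$ are the products $\pm w_{j_1}\cdots w_{j_m}$.
\end{proof}

\subsection{What the field theory remembers}

Over a field, a graded linear isomorphism $\phi:H^*(M)\to H^*(N)$ determines a homotopy class of
equivalences of cochain complexes, and hence of their tensor powers as local systems. So it makes
sense to ask that $\phi$ commute with $q_\cg$, even when the leaves are permuted.

\begin{theorem}\label{complete}
Let $M$ and $N$ be closed oriented smooth $n$-manifolds. Then $\phi$ commutes with $q_\cg$ for all
families $\cg$ if and only if it is a ring isomorphism that preserves integration and, over
$\bbf_\ell$, commutes with the Steenrod algebra.
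\end{theorem}

\begin{proof}
Trees give the product and the integral. The tree with one incoming leaf and $\ell$ cyclically permuted
outgoing leaves gives Steenrod's total power, and hence all Steenrod operations, including the Bockstein.
This proves necessity.

For sufficiency we treat the three factors of $q_\cg$. The map $\Delta_Q^*$ is pulled back from
$B\Sigma_q$, where it is adjoint to the structure map $(A^{\otimes q})_{h\Sigma_q}\to A$. Over a field,
this map is determined by its effect on homology. The homology of the source is spanned by products of
iterated power operations on classes of $A$ \cite[IX.2.1]{BMMS}, and on cochains these are Steenrod
operations \cite{May}. Over $\bq$ products suffice. So $\phi$ commutes with $\Delta_Q^*$. It also commutes
with $(\Delta_P)_!$, which is the Poincar\'e dual of $\Delta_P^*$.

Lastly, $\phi$ preserves the diagonal class $U\in H^n(M\times M)$. This class determines $e(TM)=\Delta^*U$.
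It also determines the $w_j$, since $\mathcal P^jU=(w_j\times1)U$, with $Sq^j$ in place of $\mathcal P^j$ if
$\ell=2$. By (\ref{rational}) and (\ref{modl}), $\phi$ preserves $e(H\otimes TM)$.
\end{proof}

\section{The graph field theory}

In this section we recall the homotopy theoretic field theory and state the main theorem. From now on
categories are $\infty$-categories, and $R$ is again any commutative ring.

Let $\Gr$ be the symmetric monoidal category whose objects are finite sets, and whose morphisms $Q\to P$
are the cospans of spaces $Q\to\G\leftarrow P$ with $\G$ equivalent to a finite graph. It contains the
category of finite sets. A family of graphs is a map from $B$ to the space of arrows of $\Gr$. We consider
only connected graphs, since the others are their tensor products.

A \emph{Frobenius algebra} in a symmetric monoidal category $\cv$ is an $E_\infty$-algebra $A$ with a map
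$\lambda:A\to\mathbf1$ such that $A\otimes A\to A\to\mathbf1$ is a duality pairing.

\begin{theorem}[Barkan--Steinebrunner; see {\cite[Theorem 2.3]{BZ}}]\label{BS}
The space of symmetric monoidal functors $\Gr\to\cv$ is equivalent to the space of Frobenius algebras in
$\cv$, naturally in $\cv$. The algebra is the restriction of the functor to finite sets, and $\lambda$ is
its value on $*\to*\leftarrow\emptyset$.
\end{theorem}

Degree shifts are handled as in \cite{BZ,Bia}. Let $\Pic$ be the Picard groupoid of the derived category of
$R$, and suppose given a symmetric monoidal functor $\Pic\to\cv$. The quotient $\cv/\Pic$ has the objects of
$\cv$, and a morphism $x\to y$ in it is an object $L\in\Pic$ with a map $x\to y\otimes L$. An algebra with a
nondegenerate map $\lambda:A\to R[-n]$ is said to be Frobenius \emph{of dimension $n$}. It is a Frobenius
algebra in $\cv/\Pic$, so it assigns to each family a map
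$$
A^{\otimes Q}\to A^{\otimes P}\otimes\xi_n(\cg),
$$
where $\xi_n(\cg)$ is an invertible local system on $B$. By Theorem \ref{BS} applied to $B\Pic$, this system
depends only on $n$ and $\cg$, and $\xi_{n+n'}=\xi_n\otimes\xi_{n'}$. Its fibers are equivalent to
$R[n(p-\chi)]$.

For a manifold bundle $E\to S$, the algebra $A=\pi_*R$ with integration along the fiber is Frobenius of
dimension $n$ in local systems on $S$. The resulting functor is the \emph{graph field theory} of $E$. We denote
its operations by $Z_E(\cg)$. The definition applies equally to any oriented fibration, over any base, whose
fibers are homotopy equivalent to closed manifolds.

\begin{theorem}\label{main}
For every family $\cg$ there is an isomorphism $\xi_n(\cg)\cong\co[n(p-\chi)]$ under which
$$
Z_E(\cg)=q_\cg
$$
in the derived category of local systems on $S\times B$, for every smooth manifold bundle $E\to S$ with
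$n$-dimensional fibers.
\end{theorem}

In view of Theorem \ref{flows}, the operations of \cite{CN} are thus operations of the graph field theory, and the
results of section 3 apply to that theory.

\section{Locality}

In this section we refine $Z_E$ to a construction on sheaves, and prove Theorem \ref{main}.

\subsection{Frobenius sheaves}

Let $\ct$ be the site of locally closed subsets of Euclidean spaces, with open covers. A \emph{stack} is a sheaf of
spaces on $\ct$. Write $D(X)$ for the derived category of sheaves of $R$-modules on a stack $X$, and $I=[0,1]$. We
regard the parameter space $B$ as the constant stack on its homotopy type. Then objects of $D(X\times B)$ are functors
$B\to D(X)$, and stacks over $X\times B$ are functors from $B$ to stacks over $X$.

We use the following standard facts. See \cite{Vol,Sch} for spaces, and \cite[Theorem 3.4.11, \S\S4.4--4.8]{HM} for
the extension to stacks and for suave sheaves (also called universally locally acyclic sheaves).
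\begin{enumerate}
\item $D$ is a six-functor formalism. The maps admitting $!$-functors are stable under composition, base change and
diagonals. They include the maps representable in $\ct$. They also include $[X/V]\to S$, when a vector bundle $V\to S$
acts on a space $X\in\ct$ over $S$.
\item Suave sheaves are stable under base change and proper pushforward, and both commute with their Verdier duals. If
$\pi$ is a topological submersion with oriented $n$-dimensional fibers, then $R$ is suave and $\pi^!R=R[n]$. Suaveness
on $[X/V]$ may be checked on $X$.
\item Pullback along $X\times I\to X$, or along a torsor under a vector bundle, is fully faithful.
\end{enumerate}

Let $\cv_S$ be the category of cohomological correspondences over $S$. An object is a pair $(X,F)$, where $X\to S$
admits $!$-functors and $F\in D(X)$. A morphism $(X,F)\to(X',F')$ is a correspondence
$X\xleftarrow{a}Y\xrightarrow{c}X'$ over $S$ with a map $c_!a^*F\to F'$. Formally, $\cv_S$ is the unstraightening of the
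lax symmetric monoidal functor $D$ on correspondences over $S$. It is therefore symmetric monoidal, with product
$(X\times_SX',F\boxtimes F')$. Base change in $S$ is a symmetric monoidal functor, and so is $D(S)\to\cv_S$,
$F\mapsto(S,F)$.

If $F$ is suave then $(X,F)$ is dualizable, with dual given by the Verdier dual of $F$. Indeed, the unit and counit of the
adjunction that defines suaveness are the coevaluation and the evaluation; compare \cite{LZ}.

\begin{definition}
A \emph{Frobenius sheaf} of dimension $n$ over $S$ consists of a map $\pi:X\to S$ admitting $!$-functors, a suave
$E_\infty$-algebra $F\in D(X)$, and a map $\pi_!F\to R[-n]$ whose adjoint
$F\to\underline{\mathrm{Hom}}(F,\pi^!R[-n])$ is an equivalence.
\end{definition}

A Frobenius sheaf is a Frobenius algebra of dimension $n$ in $\cv_S$. Its product lies over
$X\times_SX\leftarrow X=X$, and its trace lies over $X=X\to S$. So Theorem \ref{BS} gives a functor $\Gr\to\cv_S/\Pic$.

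Forgetting the sheaves gives a functor from $\Gr$ to correspondences. It has the same Frobenius algebra as the functor
that sends a cospan to its span of mapping stacks, formed relative to $S$. By Theorem \ref{BS} the two agree. Hence a family
$\cg$ gives a cohomological correspondence over $S\times B$,
\begin{equation}\label{corr}
X^Q\xleftarrow{\,a\,}X^\cg\xrightarrow{\,c\,}X^P,\qquad
c_!a^*F^{\boxtimes Q}\to F^{\boxtimes P}\otimes\xi_n(\cg).
\end{equation}
By the naturality in Theorem \ref{BS}, it is compatible with base change in $S$ and with external products of Frobenius
sheaves.

If $X$ is a space in $\ct$, then $X^\cg=X\times B$ and $a,c$ are the diagonals. This is because $X^\G$ is the limit of a
constant diagram of sheaves of sets over the connected homotopy type $\G$.

\subsection{The local class}

Let $\pi:E\to S$ be a topological submersion with oriented $n$-dimensional fibers, not necessarily proper. Then $(E,R)$ is a
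Frobenius sheaf. For a closed family, (\ref{corr}) is a map $\pi_!R\to\xi_n$. Write $\xi_n=\cl[-n\chi]$, where $\cl$ is a local
system of rank one. Since $\pi^!R=R[n]$, this map is a class
$$
\eps(E/S)\in H^{nb}(E\times B;\cl).
$$
For a general family we define $\eps(E/S)$ using the closed family $\cg_0$ obtained by forgetting the leaves. If $\tau\to S$ is an
oriented Euclidean bundle, we write $\eps(\tau)\in H^{nb}(S\times B;\cl)$ for the restriction of $\eps(\tau/S)$ to the zero section.

\begin{lemma}\label{local}
The class $\eps(E/S)$ is natural under base change and under restriction to open subsets of $E$. For a manifold bundle with vertical
tangent Euclidean bundle $\tau\to E$, we have $\eps(E/S)=\eps(\tau)$.
\end{lemma}

\begin{proof}
We have already noted base change. If $U\subset E$ is open, then $E\times[0,1)\cup U\times I$ is a submersion over $S\times I$. Its fiber
at $0$ is $E$, and its fiber at $1$ is $U$. Restrict its class to $U\times I$. By homotopy invariance, $\eps(E/S)$ restricts to $\eps(U/S)$.

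Next, base change along $\pi$ shows that $\eps(E/S)$ is the restriction of $\eps(E\times_SE/E)$ to the diagonal. An open neighborhood of the
diagonal is isomorphic over $E$ to $\tau$, by the Kister--Mazur theorem \cite{Kis,Hol}. In the smooth case the exponential map lets us take
$\tau=T$.
\end{proof}

\begin{proposition}\label{global}
For every manifold bundle, $Z_E(\cg)=(\Delta_P)_!\circ(\eps(\tau)\cup-)\circ\Delta_Q^*$. Here $\xi_n(\cg)$ is identified with
$\xi_n(\cg_0)\otimes R[n]^{\otimes P}$ by capping off the leaves.
\end{proposition}

\begin{proof}
We first identify (\ref{corr}) for the sheaf $(E,R)$. It is a map $R\to c^!\xi_n(\cg)$, where $c=\Delta_P$. Composing $\cg$ with units along $Q$
and traces along $P$ gives $\cg_0$. The units do not change the map. If $\varpi:E^P\to S\times B$ is the projection, the traces are adjoint to an
equivalence $\xi_n(\cg)\to\varpi^!\xi_n(\cg_0)$. So, under this equivalence, our map is
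$$
\eps(E/S):R\to c^!\varpi^!\xi_n(\cg_0)=\pi^!\xi_n(\cg_0).
$$

A cohomological correspondence between spaces proper over the base can be pushed forward to the base. One applies the unit of $a^*\dashv a_*$ and uses
$c_!=c_*$. This commutes with base change. The counit of $c_!\dashv c^!$ induces the umkehr map. So, by Lemma \ref{local}, the pushforward of
(\ref{corr}) for $(E,R)$ is the right hand side of the proposition.

It remains to identify this pushforward with $Z_E(\cg)$. Let $C\to S\times I$ be the mapping cylinder of $\pi$, with $S$ at $0$ and $E$ at $1$. Let
$k:E\times I\to C$ be the quotient map. Since $k$ is proper, $F=k_*R$ is suave. It is a Frobenius sheaf of dimension $n$, with trace given by integration
along the fibers of $E\times I\to S\times I$. By proper base change, it restricts to $(E,R)$ at $1$ and to $(S,A)$ at $0$.

Push its correspondence (\ref{corr}) forward to $S\times I\times B$. The result is a map between the pullbacks of $A^{\otimes Q}$ and
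$A^{\otimes P}\otimes\xi_n(\cg)$, so its restrictions to $0$ and $1$ are homotopic. At $1$ it is the pushforward just calculated. At $0$ it is $Z_E(\cg)$,
because $(S,A)$ is the image of the Frobenius algebra $A$ under $D(S)\to\cv_S$.
\end{proof}

Only the value of $\eps$ on vector bundles is now needed. We calculate it in the appendix.

\begin{proposition}\label{linear}
There is an isomorphism $\cl\cong(\det H)^n$, natural in the family of graphs, under which $\eps(V)=e(H\otimes V)$ for every oriented vector bundle $V$ of rank
$n$ over a compact ENR.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{global} with $\tau=T$, and then Proposition \ref{linear}.
\end{proof}

\section{Topological manifolds}

In this section we evaluate $\eps(\tau)$ for Euclidean bundles. We identify $\cl$ with $(\det H)^n$ by Proposition \ref{linear}. For a spherical fibration $\eta$ with
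fiber $S^{n-1}$, let
$$
w(H,\eta)=\prod_{i=1}^b\prod_{j=1}^n(y_i+x_j)\in H^{nb}(S\times B;\bbf_2),
$$
where $y_i$ and $x_j$ are the formal Stiefel--Whitney roots of $H$ and $\eta$. For a vector bundle this is the Euler class of $H\otimes\eta$ modulo $2$.

\begin{theorem}\label{top}
Let $E\to S$ be a bundle of closed topological manifolds, with vertical tangent bundle $\tau$.
\begin{enumerate}
\item If $R=\bq$ and the bundle is oriented, then $Z_E(\cg)=(\Delta_P)_!\circ(e(\tau)^b\cup-)\circ\Delta_Q^*$ for every family $\cg$. This is zero if $n$ is odd and $b\ge1$.
\item If $R=\bbf_2$, then $Z_E(\cg)=(\Delta_P)_!\circ(w(H,\tau)\cup-)\circ\Delta_Q^*$ for every based family $\cg$.
\end{enumerate}
\end{theorem}

Both parts rest on the fact that, for based families, $\eps$ is defined for spherical fibrations. It is enough to consider the universal based family, over $B=B\Aut(F_b)$. Take
its basepoint as the only leaf, and make it incoming.

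Given an oriented $S^{n-1}$-fibration $\eta$, let $\Sigma\eta$ be its fiberwise unreduced suspension, and let $\sigma$ be the section at one pole. Define
$$
\eps_b(\eta)=\sigma^*\big(Z_{\Sigma\eta}(\cg)(1)\big)\in H^{nb}(S\times B;\cl).
$$
Suppose that $\eta$ is the complement of the zero section in a Euclidean bundle $\tau$. Then $\Sigma\eta$ is equivalent to the fiberwise one point compactification of $\tau$, with
$\sigma$ the zero section. Proposition \ref{global} and Lemma \ref{local}, applied to this sphere bundle, give $\eps_b(\eta)=\eps(\tau)$. Note also that the Euler class of $\eta$
is $\sigma^*\sigma_!(1)$.

\begin{proof}[Proof of part 1]
The classes $\eps_b(\eta)$ and $e(\eta)$ depend only on the oriented $S^n$-fibration $\Sigma\eta$ and its section. So they come from $BSF(n)$, where $SF(n)$ is the monoid of based
self maps of $S^n$ of degree one. By Serre's calculation of $\pi_*(S^n)\otimes\bq$, the ring $H^*(BSF(n);\bq)$ is $\bq[e]$ for even $n$ and $\bq$ for odd $n$. It therefore injects into
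$H^*(BSO(n);\bq)$. Thus the identity $\eps_b=e^b$ may be checked on vector bundles, where it follows from Proposition \ref{linear} and (\ref{rational}). By Proposition \ref{global} this
proves part 1 for based families.

Any family becomes based after pullback along $\cg\to B$. If $b\neq1$, this pullback is injective in rational cohomology, by the Becker--Gottlieb transfer \cite{BG}, since $\chi\ne0$. So
$\eps(\tau)=e(\tau)^b$ in that case too. If $b=1$ and there is a leaf, use the finite covering $P\sqcup Q\to B$ in the same way. If $b=1$ and the family is closed, $Z_E(\cg)$ is a class of
degree zero on $S\times B$. It can be checked at points of $B$, where the family is based.
\end{proof}

\begin{proof}[Proof of part 2]
For a spherical fibration $\eta$, put $e=w_n(\eta)$ and $\delta_b=\eps_b(\eta)-w(H,\eta)$. Let $\delta_{b,k}$ be the component of $\delta_b$ in $H^*(S)\otimes H^k(\Aut(F_b))$. We first show that
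$\delta_{b,k}$ is annihilated by a power of $e$.

A wedge of based graphs is their disjoint union followed by the multiplication. So $\eps$ is multiplicative under wedges. A single circle is the copairing followed by the multiplication, and so it
contributes $\sigma^*\sigma_!(1)=e$. It follows that $\eps_{b+1}$ restricts to $e\,\eps_b$ on $\Aut(F_b)$. Since the field theory is symmetric monoidal, it also follows that $\eps_N$ restricts to the
total $N$-th power of $e$ on the subgroup $\Sigma_N\subset\Aut(F_N)$ that permutes the generators.

The classes $w(H,\eta)$ have the same two properties. The first is clear from their definition. The second holds for vector bundles, where the total power of the Euler class is the Euler class of the
tensor product with the permutation representation. In general, the Stiefel--Whitney classes of $\eta$ satisfy Wu's formula, which follows from the Adem and Cartan formulas for the Thom class. So they
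define a map $H^*(BO(n))\to H^*(S)$ of algebras over the Steenrod algebra. As in the proof of Theorem \ref{complete}, such a map preserves total powers.

Hence $\delta_N$ restricts to zero on $\Sigma_N$. By Galatius's theorem \cite{Gal}, the inclusion $\Sigma_N\to\Aut(F_N)$ is an isomorphism on $H^k$ for $N>2k+1$. So $\delta_{N,k}=0$ for large $N$.
Restricting to $\Aut(F_b)$ gives $e^{N-b}\delta_{b,k}=0$.

Now let $\tau\to S$ be a Euclidean bundle. The ordered pairs of distinct points in the fibers of $\tau$ form an $S^{n-1}$-fibration, with an involution that exchanges the two points. The Borel construction
is a spherical fibration $\tilde\eta$ over $S\times\br P^\infty$. On $S$ it is equivalent to the complement of the zero section of $\tau$, by $v\mapsto(0,v)$. On each $\{s\}\times\br P^\infty$ it is given by
the antipodal action on $S^{n-1}$.

Thus $w_n(\tilde\eta)\in H^*(S)[t]$ is a monic polynomial in the generator $t\in H^1(\br P^\infty)$, and it is not a zero divisor. The first part of the proof then gives $\delta_b(\tilde\eta)=0$. Restricting to
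$S$ yields $\eps(\tau)=w(H,\tau)$, and we conclude by Proposition \ref{global}.
\end{proof}

For the universal closed family, part 1 says that $Z_E(\cg)$ is pulled back from $S$. This gives the following.

\begin{corollary}\label{vanish}
Let $E\to S$ be an oriented bundle of closed topological $n$-manifolds, and let $b\ge2$. The characteristic classes
$$
H_k(\Out(F_b);\bq\otimes{\det}^n)\to H^{n(b-1)-k}(S;\bq)
$$
of the graph field theory vanish for all $k>0$. For $k=0$ and even $n$, the class of a point is sent to the fiber integral of $e(\tau)^b$. In particular, an oriented fibration on which some class with $k>0$ is
nonzero is not fiber homotopy equivalent to a bundle of closed topological manifolds.
\end{corollary}

\section{Appendix: Proof of Proposition \ref{linear}}

We may assume that the family $\cg$ is closed. Let $v\in V$ act on $V\times I$ by $(x,t)\mapsto(x+tv,t)$, and form the quotient stack
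$$
\cn=[(V\times I)/V]\to S\times I.
$$
Its fiber at $t=1$ is $S$. Its fiber at $t=0$ is $V\times_S\BV$, where $\BV=[S/V]$.

The constant sheaf on $\cn$ is suave. The dualizing sheaf pulls back to $\det V[n]\otimes(\det V[n])^{-1}$ on $V\times I$, and so it is trivial. We choose the trivialization that is the canonical one at $t=1$. Then
$(\cn,R)$ is a Frobenius sheaf of dimension $0$. At $t=1$ it is the unit. At $t=0$ it is the product of $(V,R)$, of dimension $n$, and $(\BV,R)$, of dimension $-n$; this fixes the orientation of $\BV$.

We now describe the mapping stacks. For a graph with cellular coboundary $\delta:C^0\to C^1$,
$$
(\BV)^\G=[\,C^1\otimes V\,/\,C^0\otimes V\,],\qquad
\cn^\G=[\,\{(x,u,t):\delta x=tu\}\,/\,C^0\otimes V\,].
$$
Here $x\in C^0\otimes V$ and $u\in C^1\otimes V$, and $g\in C^0\otimes V$ acts by $(x,u,t)\mapsto(x+tg,u+\delta g,t)$.

Intrinsically, $\cp=(\BV)^\cg$ is the stack of flat $V$-torsors on the fibers of $\cg$. Holonomy defines a map $h:\cp\to W$ to the total space of $W=H\otimes V$. It is a gerbe, locally of the form $W\times_S\BV\to W$.

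Consider the projection $\rho:\cn^\cg\to\cp\times I$. The equation $\delta x=tu$ is solvable exactly when $t[u]=0$ in $H\otimes V$. Its solutions then form a torsor under $H^0(\G)\otimes V=V$. So $\rho$ is a
$V$-torsor over the closed substack $K=\{th=0\}$, and the orientation of $V$ gives
$$
\rho_!R=R_K[-n].
$$
A local section of the gerbe $h$ is also a $V$-torsor over $\cp$. This gives an isomorphism $h_!R=R[n]$, independent of the section since any two are locally isomorphic. Writing $\varpi:\cp\to S\times B$ for the
projection, we obtain
$$
\varpi_!R[-n]=\det W[-nb].
$$

The map (\ref{corr}) for $\cn$ is a map $z:\varpi_!R_K[-n]\to\xi_0=R$ over $S\times B\times I$. Precomposing it with the restriction $R\to R_K$ gives
$$
z':\det W[-nb]\to R,\qquad\text{that is,}\qquad z'\in H^{nb}(S\times B\times I;\det W).
$$
We evaluate $z'$ at the two ends of $I$.

At $t=1$ we have $\cn^\cg=S\times B$, and $z$ is the identity. The substack $K$ is the part of $\cp$ over the zero section of $W$, and $\rho$ is a section of the gerbe there. So $z'$ is the restriction of the fiberwise
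compactly supported cochains of $W$ to the zero section. By the definition of the Euler class, $z'=e(W)$.

At $t=0$ we have $K=\cp$ and $\cn^\cg=V\times_S\cp$. So $z'=z$ is the tensor product of the maps (\ref{corr}) for $V$ and for $\BV$. The first is $\eps(V):R[-n]\to\xi_n$. The second is a map
$$
\det W[n\chi]=\varpi_!R\longrightarrow\xi_{-n}=\cl^{-1}[n\chi].
$$
It is a homomorphism between local systems of rank one placed in the same degree. We may view it as a homomorphism $\theta:\cl\to\det W=(\det H)^n$, absorbing in it the sign that comes from the shifts. The two ends of
$z'$ agree, so
\begin{equation}\label{theta}
e(H\otimes V)=\theta\big(\eps(V)\big).
\end{equation}
The homomorphism $\theta$ is locally constant on $S$ and natural in $V$. It is therefore the same as for the trivial bundle $\br^n$ over a point.

It remains to see that $\theta$ is an isomorphism. For this we may take $B$ to be a point, so that $\theta$ is multiplication by an element $\theta_n\in R$, defined up to a unit.

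If $n$ is even, let $V$ be the sum of $n/2$ copies of the tautological line bundle on $\bc P^N$, with $N\ge nb/2$. The left side of (\ref{theta}) then generates $H^{nb}(\bc P^N;R)=R$. So $\theta_n$ is a unit. For
arbitrary $n$ we have $\mathbf B(V\oplus V)=\BV\times_S\BV$, so that $\theta_{2n}=\theta_n^2$ up to a unit. Hence $\theta_n$ is always a unit, and (\ref{theta}) proves the proposition.\qed

\begin{thebibliography}{99}

\bibitem{BS} S. Barkan and J. Steinebrunner, forthcoming work on graph cobordisms and $E_\infty$-Frobenius algebras, as quoted in \cite{Bia,BZ}.

\bibitem{BG} J. C. Becker and D. H. Gottlieb, \emph{Transfer maps for fibrations and duality}, Compositio Math. 33 (1976).

\bibitem{BM} A. Berglund and I. Madsen, \emph{Rational homotopy theory of automorphisms of manifolds}, Acta Math. 224 (2020).

\bibitem{BC} M. Betz and R. L. Cohen, \emph{Graph moduli spaces and cohomology operations}, Turkish J. Math. 18 (1994).

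\bibitem{Bia} A. Bianchi, \emph{String topology and graph cobordisms}, arXiv:2511.14978.

\bibitem{BZ} A. Bianchi and A. Y. Zhang, \emph{Universal property of graph cobordisms}, arXiv:2601.03766.

\bibitem{BMMS} R. R. Bruner, J. P. May, J. E. McClure and M. Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem{CN} R. L. Cohen and P. Norbury, \emph{Morse field theory}, arXiv:math/0509681.

\bibitem{Fro} V. Fromm, \emph{Morse homotopy and homological conformal field theory}, arXiv:1305.0428.

\bibitem{Fuk} K. Fukaya, \emph{Morse homotopy and its quantization}, in Geometric Topology, AMS/IP Stud. Adv. Math. 2.1, 1997.

\bibitem{Gal} S. Galatius, \emph{Stable homology of automorphism groups of free groups}, Ann. of Math. 173 (2011).

\bibitem{Gro} A. Grothendieck, \emph{Classes de Chern et repr\'esentations lin\'eaires des groupes discrets}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

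\bibitem{HM} C. Heyer and L. Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.

\bibitem{Hol} P. Holm, \emph{The microbundle representation theorem}, Acta Math. 117 (1967).

\bibitem{JF} T. Johnson-Freyd, \emph{Tree- versus graph-level quasilocal Poincar\'e duality on $S^1$}, J. Homotopy Relat. Struct. 11 (2016).

\bibitem{Kis} J. M. Kister, \emph{Microbundles are fibre bundles}, Ann. of Math. 80 (1964).

\bibitem{KM} M. Kontsevich and Yu. Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994).

\bibitem{LZ} Q. Lu and W. Zheng, \emph{Categorical traces and a relative Lefschetz--Verdier formula}, Forum Math. Sigma 10 (2022).

\bibitem{May} J. P. May, \emph{A general algebraic approach to Steenrod operations}, in Lecture Notes in Math. 168, Springer, 1970.

\bibitem{NS} F. Naef and R. Stoll, \emph{A rational model for the fiberwise THH transfer II: $A_\infty$-algebras}, arXiv:2604.24709.

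\bibitem{NW} F. Naef and T. Willwacher, \emph{Homotopy Frobenius structures on the cohomology of a manifold}, arXiv:2606.28466.

\bibitem{Qui} D. Quillen, \emph{Elementary proofs of some results of cobordism theory using Steenrod operations}, Adv. Math. 7 (1971).

\bibitem{Sch} P. Scholze, \emph{Six-functor formalisms}, arXiv:2510.26269.

\bibitem{Sul} D. Sullivan, \emph{La classe d'Euler r\'eelle d'un fibr\'e vectoriel \`a groupe structural $SL_n(\bz)$ est nulle}, C. R. Acad. Sci. Paris 281 (1975).

\bibitem{Vol} M. Volpe, \emph{The six operations in topology}, arXiv:2110.10212.

\end{thebibliography}

\end{document}
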